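# A short proof of the 'N against M' tensorization theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The maximal correlation $\{X:Y\}$ is the largest Pearson correlation between a function of $X$ and a function of $Y$. Peyre's 'N against M' theorem says that, if each pair $(X_i,Y_j)$ has maximal correlation at most $\varepsilon_{ij}$ however one conditions on the other variables, then $\{\vec X:\vec Y\}$ is at most the operator norm of $(\varepsilon_{ij})$. I give a one-page proof, which uses only Pythagoras' theorem, the Cauchy–Schwarz inequality and telescoping sums. The new step is to replace an array of differences of variances by its positive part.

With one more page, the same argument bounds $\arcsin\{\vec X:\vec Y\}$ by the norm of $(\arcsin\varepsilon_{ij})$. This inequality contains both the 'N against M' theorem and Peyre's '$\mathbb Z$ against $\mathbb Z$' theorem.

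## Introduction

### Overview of the note

The subject of this note is the main result of Peyre's monograph [5, Theorem 3.3.1].

- Section 0 reviews earlier work and locates the difficulty.
- Section 1 defines subjective correlation.
- Section 2 states the theorem and proves it in full generality. It needs only the definitions of Section 1.
- Section 3 continues the argument to obtain the arcsine bound.
- Section 4 covers the variants given in [5], with weaker hypotheses or with a conditional conclusion.

No result of [5] is used in the proofs.

### Conventions and notation

Random variables may take values in arbitrary measurable spaces, and $\vec X_I$ means $(X_i)_{i\in I}$. Function spaces are real. The symbol $\|\cdot\|$ denotes the $L^2$ norm of a random variable or the Euclidean norm of a vector. I write $x\wedge y=\min(x,y)$ and $x^+=\max(x,0)$.

For a matrix $\boldsymbol\varepsilon=(\varepsilon_{ij})_{I\times J}$ with nonnegative entries, $\|\boldsymbol\varepsilon\|_{\rm op}\in[0,\infty]$ is its norm as an operator from $\ell^2(J)$ to $\ell^2(I)$. This norm is invariant under transposition. It cannot increase when one lowers the entries or passes to a submatrix.

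## 0. Motivation

### Some known results

For independent pairs $(X_i,Y_i)$, one has $\{\vec X_I:\vec Y_I\}=\sup_i\{X_i:Y_i\}$, by a theorem of Csáki and Fischer [1]; see also Witsenhausen [7]. Peyre's theorem extends the upper bound to dependent pairs. It assumes nothing about the dependence among the $X_i$, or among the $Y_j$.

Related bounds have since appeared in the study of high-dimensional expanders. When all conditional correlations between two coordinates are at most $\lambda$, Gur, Lifshitz and Liu obtain the bound $\lambda\sqrt{NM}$ for blocks of sizes $N$ and $M$ ([2, Lemma 3.3], as quoted in [4]). This is the case of a constant matrix. Leake and Li [4] prove sharp matrix bounds between blocks, conditioning each pair only on all the remaining variables. Their argument is based on angles between subspaces, as is earlier work of Kassabov [3]. However, their matrix also records the correlations inside each block, and it must have largest eigenvalue less than $1$. Their hypotheses therefore do not cover Peyre's setting.

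I know of no proof of the full theorem other than Peyre's.

### The difficulty

Split a function of $\vec X$ into martingale increments by revealing $X_1,X_2,\dots$ in turn. Let $a_{ij}$ be the norm of the $i$-th increment when $Y_1,\dots,Y_j$ are known in advance. If $a_{ij}$ were nonincreasing in $j$, the theorem would follow by summing a one-step inequality. But $a_{ij}$ can increase, as Peyre points out [5, §3.7.3].

His proof gets around this in four stages. It derives a nonlinear recursive inequality for the $a_{ij}^2$, and linearizes it with auxiliary weights. It then propagates the result by an induction in $\ell^1$. Finally it optimizes the weights, using a corollary of the Perron–Frobenius theorem proved in an appendix [5, §§3.3.1 and 3.8].

I keep Peyre's array of increments and his one-step inequality, which is (5) below and corresponds to [5, Claim 3.3.5]. The four stages are replaced by a single observation: *the array can be made monotone by discarding the differences that have the wrong sign.*

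## 1. Subjective correlation

The following definitions are those of [5, §3.1].

**1.1 Definition.** Let $X,Y$ be random variables and $\mathcal H$ a $\sigma$-algebra. The *subjective correlation* $\{X:Y\}_{\mathcal H}$ is the least $\varepsilon\geq0$ such that
$$|\mathbf E[uv]|\leq\varepsilon\,\|u\|\,\|v\|$$
for all $u\in L^2(\mathcal H\vee\sigma(X))$ and $v\in L^2(\mathcal H\vee\sigma(Y))$ with $\mathbf E[u|\mathcal H]=\mathbf E[v|\mathcal H]=0$. When $\mathcal H$ is trivial, this is the *maximal correlation* $\{X:Y\}$.

**1.2 Definition.** Given families $\vec X_I$ and $\vec Y_J$, let $\mathcal M$ be the collection of all the $\sigma$-algebras $\sigma(\vec X_{I'},\vec Y_{J'})$ with $I'\subset I$ and $J'\subset J$. Set
$$\{X_i:Y_j\}_{\mathcal M}=\sup_{\mathcal H\in\mathcal M}\{X_i:Y_j\}_{\mathcal H}.$$

## 2. 'N against M' tensorization

**2.1 Theorem** (Peyre's 'N against M' theorem). *Let $I,J$ be arbitrary sets, and let $(X_i)_{i\in I}$, $(Y_j)_{j\in J}$ be random variables with $\{X_i:Y_j\}_{\mathcal M}\leq\varepsilon_{ij}$ for all $i,j$. Then*
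$$\{\vec X_I:\vec Y_J\}\leq\|\boldsymbol\varepsilon\|_{\rm op}\wedge1.$$

*Proof.* The bound by $1$ is the Cauchy–Schwarz inequality. Functions of finitely many coordinates are dense in $L^2(\sigma(\vec X_I))$ and in $L^2(\sigma(\vec Y_J))$, so we may take $I=\{1,\dots,N\}$ and $J=\{1,\dots,M\}$.

Fix a centered function $f$ of $\vec X_I$ with $\|f\|=1$, and put
$$S=\big\|\mathbf E[f|\vec Y_J]\big\|^2\in[0,1].$$
Every $g\in L^2(\sigma(\vec Y_J))$ satisfies $|\mathbf E[fg]|\leq\sqrt S\,\|g\|$. So it is enough to prove that $S\leq\|\boldsymbol\varepsilon\|_{\rm op}^2$.

***Step 1: the array.*** For $0\leq i\leq N$ and $0\leq j\leq M$, let
$$\mathcal F_{ij}=\sigma(X_1,\dots,X_i,Y_1,\dots,Y_j),\qquad f_{ij}=\mathbf E[f|\mathcal F_{ij}].$$
Thus $f_{00}=0$, $f_{0M}=\mathbf E[f|\vec Y_J]$ and $f_{Nj}=f$. Define
$$a_{ij}=\|f_{ij}-f_{i-1,j}\|\quad(i\geq1),\qquad b_{ij}=\|f_{ij}-f_{i,j-1}\|\quad(j\geq1).$$
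Martingale increments are orthogonal. Hence, for $i,j\geq1$, both $a_{i,j-1}^2+b_{ij}^2$ and $b_{i-1,j}^2+a_{ij}^2$ equal $\|f_{ij}-f_{i-1,j-1}\|^2$, and we can define
$$\delta_{ij}=a_{i,j-1}^2-a_{ij}^2=b_{i-1,j}^2-b_{ij}^2.\tag{1}$$
Since $b_{Nj}=0$, telescoping gives
$$a_{ij}^2=a_{iM}^2+\sum_{l>j}\delta_{il},\qquad b_{ij}^2=\sum_{k>i}\delta_{kj}.\tag{2}$$
By orthogonality again,
$$\sum_{i,j}\delta_{ij}=\sum_jb_{0j}^2=S,\qquad\sum_ia_{iM}^2=\|f-f_{0M}\|^2=1-S.\tag{3}$$

***Step 2: the one-step inequality.*** Fix $i,j\geq1$ and put
$$u=f_{i,j-1}-f_{i-1,j-1},\qquad v=f_{i-1,j}-f_{i-1,j-1},\qquad w=f_{ij}-f_{i,j-1}.\tag{4}$$
Definition 1.1 applies to $u$ and $v$ with $\mathcal H=\mathcal F_{i-1,j-1}$, so $\mathbf E[uv]\leq\varepsilon_{ij}\|u\|\|v\|$. As $v=\mathbf E[u+w|\mathcal F_{i-1,j}]$, we get
$$\|v\|^2=\mathbf E[uv]+\mathbf E[wv]\leq\big(\varepsilon_{ij}\|u\|+\|w\|\big)\|v\|.$$
Therefore $\|v\|\leq\varepsilon_{ij}\|u\|+\|w\|$, that is,
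$$b_{i-1,j}-b_{ij}\leq\varepsilon_{ij}\,a_{i,j-1}.\tag{5}$$

***Step 3: discarding the negative differences.*** Replace $\delta$ by $\delta^+$ in (2), defining $\alpha_{ij},\beta_{ij}\geq0$ by
$$\alpha_{ij}^2=a_{iM}^2+\sum_{l>j}\delta_{il}^+,\qquad\beta_{ij}^2=\sum_{k>i}\delta_{kj}^+.\tag{6}$$
Write $A_i=\alpha_{i0}$ and $B_j=\beta_{0j}$. Then $a_{ij}\leq\alpha_{ij}\leq A_i$ and $b_{ij}\leq\beta_{ij}\leq B_j$. If $\delta_{ij}>0$, then (1) and (5) give
$$\beta_{i-1,j}-\beta_{ij}=\frac{\delta_{ij}}{\beta_{i-1,j}+\beta_{ij}}\leq\frac{\delta_{ij}}{b_{i-1,j}+b_{ij}}=b_{i-1,j}-b_{ij}\leq\varepsilon_{ij}A_i.$$
If $\delta_{ij}\leq0$, the left-hand side is $0$. Summing over $i$, we find $B_j\leq\sum_i\varepsilon_{ij}A_i$, and so $\|B\|\leq\|\boldsymbol\varepsilon\|_{\rm op}\|A\|$.

Let $P=\sum_{i,j}\delta_{ij}^+$. By (3) and (6), we have $P\geq S$, $\|B\|^2=P$ and $\|A\|^2=1-S+P$. Hence
$$S\leq\frac{P}{1-S+P}=\frac{\|B\|^2}{\|A\|^2}\leq\|\boldsymbol\varepsilon\|_{\rm op}^2,\tag{7}$$
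where the first inequality is a rewriting of $(1-S)(P-S)\geq0$. ∎

**2.2 Example.** Negative differences do occur. Let $X_1,X_2,Z$ be independent standard Gaussian variables, and take $Y_1=X_1+X_2+Z$ and $f=X_2$. Then $f_{10}=0$, $f_{01}=Y_1/3$ and $f_{11}=(Y_1-X_1)/2$. This gives one of the tables of [5, §3.7.3]:
$$(a_{10}^2,a_{20}^2)=(0,1),\qquad(a_{11}^2,a_{21}^2)=(\tfrac16,\tfrac12).$$
So $\delta_{11}=-\frac16$ and $\delta_{21}=\frac12$. Discarding $\delta_{11}$ adds $\frac16$ both to the explained variance $S=\frac13$ and to the total variance $1$. Their ratio rises from $\frac13$ to $\frac37$, as in (7).

**2.3 Remark.** Steps 1 and 2 also give the 'N against 1' theorem [5, §3.2], with the roles of $X$ and $Y$ exchanged. Take $N=1$ and $\varepsilon_{1j}\leq1$. Since $b_{1j}=0$, (1) and (5) give $a_{1j}^2\geq(1-\varepsilon_{1j}^2)\,a_{1,j-1}^2$. As $a_{10}=1$ and $a_{1M}^2=1-S$, it follows that
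$$\{X_1:\vec Y_J\}^2\leq1-\prod_j(1-\varepsilon_{1j}^2).$$

## 3. Arcsine tensorization

When $I=J=\mathbb Z^n$ and the bounds are translation invariant, Peyre obtains a sharper result by a separate argument, which averages over translations [5, §3.3.2]. The arrays (6) give a result of this kind with no symmetry assumption. To my knowledge it is new.

**3.1 Theorem.** *In the setting of Theorem 2.1, suppose that $\varepsilon_{ij}\in[0,1]$, and put $\theta_{ij}=\arcsin\varepsilon_{ij}$. Then*
$$\arcsin\{\vec X_I:\vec Y_J\}\leq\|\boldsymbol\theta\|_{\rm op}.$$

**3.2 Remark.** This is at least as strong as Theorem 2.1. Indeed, suppose that $\lambda=\|\boldsymbol\varepsilon\|_{\rm op}\in(0,1]$. Each $\varepsilon_{ij}$ is at most $\lambda$, so the convexity of $\arcsin$ on $[0,1]$ gives $\theta_{ij}\leq\varepsilon_{ij}(\arcsin\lambda)/\lambda$. Hence $\|\boldsymbol\theta\|_{\rm op}\leq\arcsin\lambda$.

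We reduce to finite $I,J$ as before and keep the notation of the previous proof. We need an angular form of the one-step inequality.

**3.3 Lemma.** *For $i,j\geq1$, there are $r\geq0$ and $0\leq t_0\leq t_1\leq\pi/2$ such that $t_1-t_0\leq\theta_{ij}$ and*
$$(\alpha_{i,j-1},\beta_{ij})=r(\cos t_0,\sin t_0),\qquad(\alpha_{ij},\beta_{i-1,j})=r(\cos t_1,\sin t_1).$$

*Proof.* If $\delta_{ij}\leq0$, the two points coincide, so assume $\delta_{ij}>0$. By (6), the points have the stated form with $t_0<t_1$. It remains to bound $t_1-t_0$.

Take $u,v,w$ from (4) and let $h=u+w$. The vectors $u$ and $v$ are orthogonal projections of $h$, and they are nonzero by (1). By Step 1, there are $0\leq\varphi_0<\varphi_1\leq\pi/2$ with
$$(a_{i,j-1},b_{ij})=\|h\|(\cos\varphi_0,\sin\varphi_0),\qquad(a_{ij},b_{i-1,j})=\|h\|(\cos\varphi_1,\sin\varphi_1).$$
Since $\|u\|=a_{i,j-1}$ and $\|v\|=b_{i-1,j}$, the angles in $L^2$ are $\angle(u,h)=\varphi_0$ and $\angle(h,v)=\pi/2-\varphi_1$. The hypothesis gives $\angle(u,v)\geq\pi/2-\theta_{ij}$. By the triangle inequality for angles, $\varphi_1-\varphi_0\leq\theta_{ij}$.

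On a circle centered at the origin, with polar angle $\varphi$, one has $d(y^2)=2xy\,d\varphi$. Applying this to both arcs, and using $\alpha\geq a$ and $\beta\geq b$, we get
$$t_1-t_0=\int_0^{\delta_{ij}}\frac{ds}{2\sqrt{(\alpha_{i,j-1}^2-s)(\beta_{ij}^2+s)}}\leq\int_0^{\delta_{ij}}\frac{ds}{2\sqrt{(a_{i,j-1}^2-s)(b_{ij}^2+s)}}=\varphi_1-\varphi_0.\qquad∎$$

*Proof of Theorem 3.1.* We may assume $S>0$. Define $\gamma\in(0,\pi/2]$ by $\sin\gamma=\|B\|/\|A\|$. By (7), $\sqrt S\leq\sin\gamma$, so it suffices to show that $\gamma\leq\|\boldsymbol\theta\|_{\rm op}$. Put $C_j=B_j/\sin\gamma$. Then $C_j\geq B_j$ and $\|C\|=\|A\|$.

For $0\leq x\leq A_i$ and $0\leq y\leq C_j$, the Cauchy–Schwarz inequality in the plane gives
$$y\sqrt{A_i^2-x^2}+x\sqrt{C_j^2-y^2}\leq A_iC_j.$$
Integrate this in $t$ along the arc $(x,y)=r(\cos t,\sin t)$ of Lemma 3.3. Since $y\,dt=-dx$ and $x\,dt=dy$, we obtain
$$\int_{\alpha_{ij}}^{\alpha_{i,j-1}}\sqrt{A_i^2-x^2}\,dx+\int_{\beta_{ij}}^{\beta_{i-1,j}}\sqrt{C_j^2-y^2}\,dy\leq\theta_{ij}A_iC_j.$$
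When we sum over $i$ and $j$, the intervals of integration join up:
$$\sum_i\int_{a_{iM}}^{A_i}\sqrt{A_i^2-x^2}\,dx+\sum_j\int_0^{B_j}\sqrt{C_j^2-y^2}\,dy\leq\|\boldsymbol\theta\|_{\rm op}\|A\|^2.\tag{8}$$

The substitution $y=C_j\sin t$ shows that the second sum equals $\|A\|^2\int_0^\gamma\cos^2t\,dt$.

Omitting the terms with $A_i=0$, the first sum equals $\sum_iA_i^2\,\Phi(a_{iM}^2/A_i^2)$, where
$$\Phi(s)=\int_{\sqrt s}^1\sqrt{1-x^2}\,dx.$$
This function is convex on $[0,1]$, because $\Phi'(s)=-\frac12\sqrt{1/s-1}$ is increasing. Moreover $\sum_ia_{iM}^2=\|A\|^2-\|B\|^2=\|A\|^2\cos^2\gamma$. By Jensen's inequality, the first sum is therefore at least
$$\|A\|^2\,\Phi(\cos^2\gamma)=\|A\|^2\int_0^\gamma\sin^2t\,dt.$$
So the left-hand side of (8) is at least $\gamma\|A\|^2$, and $\gamma\leq\|\boldsymbol\theta\|_{\rm op}$. ∎

**3.4 Corollary.** *Let $I=J=G$ be any group. Suppose that $\{X_i:Y_j\}_{\mathcal M}\leq\varepsilon(i^{-1}j)$ for some $\varepsilon\colon G\to[0,1]$. Then*
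$$\arcsin\{\vec X_G:\vec Y_G\}\leq\Big(\sum_{z\in G}\arcsin\varepsilon(z)\Big)\wedge\frac\pi2.$$

*Proof.* The matrix $\boldsymbol\theta$ is the sum over $z\in G$ of $\arcsin\varepsilon(z)$ times a permutation matrix. Its norm is thus at most $\sum_z\arcsin\varepsilon(z)$. ∎

For $G=\mathbb Z$ and $G=\mathbb Z^n$, this is Peyre's '$\mathbb Z$ against $\mathbb Z$' theorem and its '$\mathbb Z^n$ against $\mathbb Z^n$' corollary.

**3.5 Remark.** Lemma 3.3 attaches a plane rotation to each cell of a grid. Such grids are familiar from the parametrization of matrix contractions; see the lattice diagrams of Tseng [6], which build on work of Constantinescu.

## 4. Generalizations

### Minimal hypotheses

For finite $I$ and $J$, the proofs use the hypothesis only on the pair $u,v$ of (4). So Theorems 2.1 and 3.1 hold under the weaker assumption of [5, §3.4.1], namely
$$\{X_i:Y_j\}_{\sigma(X_1,\dots,X_{i-1},Y_1,\dots,Y_{j-1})}\leq\varepsilon_{ij}\quad\text{for all }i,j.$$
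Approximating by initial segments extends this to families indexed by the positive integers.

### Subjective versions

Let $\mathcal H$ be any $\sigma$-algebra, and assume that $\{X_i:Y_j\}_{\mathcal H\vee\mathcal K}\leq\varepsilon_{ij}$ for all $i,j$ and all $\mathcal K\in\mathcal M$. Then the bounds of Theorems 2.1 and 3.1 hold for $\{\vec X_I:\vec Y_J\}_{\mathcal H}$.

To see this, adjoin $\mathcal H$ to every $\sigma$-algebra in the proofs, and read "centered" as "having zero conditional expectation given $\mathcal H$". One still has $f_{00}=0$ and $f_{Nj}=f$, so the computations are unchanged. Taking a supremum over $\mathcal H$ gives the subjective versions described in [5, §3.4.2].

## References

[1] P. Csáki and J. Fischer. On the general notion of maximal correlation. *Magyar Tud. Akad. Mat. Kutató Int. Közl.* 8 (1963), 27–51.

[2] T. Gur, N. Lifshitz and S. Liu. Hypercontractivity on high dimensional expanders. *Proceedings of STOC*, 2022.

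[3] M. Kassabov. Subspace arrangements and property T. arXiv:0911.1983, 2009.

[4] J. Leake and A. Li. Beyond the Bochner method: optimal spectral gaps for block dynamics of spin systems like the $O(N)$ model. arXiv:2611.05228, 2026.

[5] R. Peyre. Tensorizing maximal correlations. arXiv:1004.1602. Numbering refers to the version dated December 30, 2010.

[6] M. C. Tseng. Contractions, matrix paramatrizations, and quantum information. arXiv:quant-ph/0610259, 2006.

[7] H. S. Witsenhausen. On sequences of pairs of dependent random variables. *SIAM J. Appl. Math.* 28 (1975), 100–113.
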